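\documentclass[prd,preprint,eqsecnum,nofootinbib,amsmath,amssymb,tightenlines]{revtex4}

\def\nf{N_{\rm f}}
\def\da{d_{\rm A}}
\def\ca{C_{\rm A}}
\def\tf{T_{\rm F}}
\def\mD{m_{\rm D}}
\def\geff{g^2_{\rm eff}}
\def\muDR{\overline{\mu}_{\rm DR}}
\def\cP{{\cal P}}
\def\sS{{\sf S}}
\def\sI{{\sf I}}
\def\sD{{\sf D}}
\def\rL{{\rm L}}
\def\rT{{\rm T}}
\def\PV{{\rm PV}\!\!}
\newcommand\Eq[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Pressure of Hot QCD at Large $\nf$, to All Orders in the Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of hot QCD at next to leading order in $1/\nf$ is known
numerically, and its weak coupling expansion is known through $g^6$.  We
obtain the expansion to all orders and prove that it determines the exact
result, up to the Landau pole ambiguity.  The odd powers of $g$ form a
convergent series with sum $\da T\mD^3/12\pi$, where $\mD$ is the exact
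screening mass.  The even powers diverge factorially.  Their Borel transform
is meromorphic, and we find its leading residues in closed form.  We also
compute the coefficient of the $T^8/\Lambda^4_{\rm Landau}$ ambiguity, and
show that the additional error of the optimally truncated series is
parametrically smaller.  At next to next to leading order in $1/\nf$, where
the gauge self-interactions first appear, we find every logarithm of the
coupling, to all orders in $g^2\nf$.
\end{abstract}

\maketitle

\section{Introduction}

The weak coupling expansion of the QCD pressure has been built one term at a
time.  It is known through $g^5$ \cite{AZ,ZK,BN} and $g^6\ln g$ \cite{KLRS}.
For pure glue, the four loop calculation needed at order $g^6$ has just been
completed \cite{YM1,YM2}.  The known terms converge badly, and no finite
number of them can tell us whether the series as a whole contains the answer.

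The question can be posed sharply when the number of flavors $\nf$ is large
and $g^2\nf$ is fixed.  Moore \cite{Moore} reduced the pressure at next to
leading order (NLO) in $1/\nf$ to quadratures and evaluated it numerically;
see also \cite{IMR}.  The theory has a Landau pole at a scale $\Lambda$, and he
showed that the resulting cutoff dependence is $O(T^8/\Lambda^4)$.  Ipp and
Rebhan \cite{IR} added a chemical potential, and the results have been used to
test resummation schemes \cite{BIR,ALSS}.

Much less is known analytically.  The highest published order is $g^6$, fitted
in \cite{IR} and computed by Gynther, Kurkela, and Vuorinen \cite{GKV}.  Both
papers note that the odd powers of $g$ come from a free three dimensional
theory, and that higher derivative operators enter from $g^7$ on.  Parwani
\cite{Parwani} gave an all order identity for a different class of odd terms,
those with one fermion loop.  The infrared sector of hot and dense QED has
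recently been treated through $e^6$ \cite{GM}.

Chains of fermion bubbles are the standard source of renormalons, and we
borrow the standard device for them, a Borel transform taken under the
momentum integral \cite{Beneke}.  Thermal renormalons have been studied in
scalar theories \cite{LV,ABW}, and Borel transforms of large $N$ free energies
in two dimensional models \cite{MMR,DMSS}.  The convergence of the thermal
series is understood in large $N$ scalar theory \cite{DHLR}, where the
self-energy is a constant.  In a gauge theory it depends on frequency and
momentum separately, and we know of no all order analysis of the pressure.

In this paper we supply one.  Let $a=\geff/12\pi^2$ be the effective coupling,
$\cP$ the NLO pressure divided by its free value, and $\mD$ the pole of the
resummed static propagator.  We prove that, for every noninteger $U>0$, as
$a\to0$,
\begin{equation}
\cP = 1+30\Big(\frac{\mD}{2\pi T}\Big)^{3}
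 +\PV\int_0^U\! du\,e^{-u/a}B(u)
 +\sum_{2\le k<U} r_k\Big(\frac{2\pi T}{\Lambda}\Big)^{2k}
 +O\Big(\frac{T^{2U}}{\Lambda^{2U}}\Big).
\label{eq:main}
\end{equation}
The second term is the sum of all odd powers of $g$.  The function $B$ is the
Borel transform of the even powers.  It is meromorphic in the whole plane, and
its only poles in $|u|<4$ are at $u=\pm2$.  All cutoff dependence is in the
constants $r_k$.  We find the residues at $\pm 2$ and $r_2$ in closed form,
and show that $r_3=0$.  This gives the large order behavior of the series,
with its normalization.

We also go one order further in $1/\nf$, to NNLO.  There we determine the
coefficient of $\ln g$ as a function of $g^2\nf$.  Its first two Taylor
coefficients reproduce known terms of full QCD.  We do not compute the NNLO
terms without a logarithm.

Section \ref{sec:Nf} defines the problem.  Section \ref{sec:compute} derives
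\Eq{eq:main}, and Section \ref{sec:nnlo} treats NNLO.  Explicit results and
checks are in Section \ref{sec:results}.  The properties of the self-energy
which we need are proved in the Appendix.

\section{Large $\nf$ QCD}
\label{sec:Nf}

We use the conventions of \cite{Moore}.  The fermions are massless, and
$\geff=g^2\nf\tf$, with $\tf=1/2$ in QCD and $\tf=1$ in QED.  The adjoint
representation has dimension $\da$ and Casimir $\ca$.  Couplings are
$\overline{\rm MS}$ couplings at $\muDR=\pi e^{-\gamma_E}T$.  We measure
momenta in units of $2\pi T$, so bosonic Matsubara frequencies are integers,
and define
\begin{equation}
a=\frac{\geff(\muDR)}{12\pi^2},\qquad
\kappa=e^{5/3}\muDR^2=\tfrac14e^{5/3-2\gamma_E}\simeq0.417,\qquad
\Lambda^2=\kappa\,e^{1/a}.
\end{equation}
For a Euclidean momentum we write $x=Q^2=q_0^2+q^2$ and $q_0=Q\cos\theta$.

The gauge field has $n_\rL=1$ longitudinal and $n_\rT=2$ transverse modes.
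Their inverse propagators are
\begin{equation}
Q^2+\Pi_{\rm vac}+\Pi_X=Q^2(1-av_X),\qquad
v_X=v_0-f_X,\qquad v_0=\ln\frac x\kappa .
\end{equation}
Here $\Pi_X=aQ^2f_X$ is the thermal part of the fermion loop.  The functions
$v_X$ do not depend on the coupling.

It is convenient to absorb the free pressure into the sum-integral and the
integral,
\begin{equation}
\sS[F]=\frac{90}{\pi}\sum_{q_0\in\mathbb Z}\int_0^\infty\! q^2dq\,F,\qquad
\sI[F]=\frac{90}{\pi}\int\! dq_0\int_0^\infty\! q^2dq\,F
      =\frac{45}{2}\int_0^\infty\! x\,dx\,\langle F\rangle .
\end{equation}
The angular average has weight $(2/\pi)\sin^2\theta$ on $[0,\pi]$.  Thus
$\langle\cos2\theta\rangle=-1/2$, and $\langle\cos2m\theta\rangle=0$ for
$m\ge2$.  For a function $h$ of one variable, put
\begin{equation}
\sD[h]=\sS[\chi H]-3\,\sI[\chi\,h(v_0)],\qquad H=\sum_Xn_X\,h(v_X).
\end{equation}
The vacuum subtracted ring sum of \cite{Moore} is then
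\begin{equation}
P_{\rm NLO}=\da\frac{\pi^2T^4}{45}\,\cP,\qquad
\cP=1+\sD[h],\qquad h(v)=-\ln(1-av).
\label{eq:P}
\end{equation}

The factor $\chi=\chi(t)$, with $t=x/\Lambda^2$, is a Euclidean invariant
cutoff below the Landau pole.  We take any smooth function which equals 1 near
$t=0$ and vanishes for $t\ge t_1$, where $t_1<1$.  Ref.~\cite{Moore} instead
replaces the frequency sum by an integral at large $Q$, and then cuts off
sharply at some $t=\xi<1$.  We implement that prescription by choosing
$t_1<\xi$ and adding to $\cP$ the term
\begin{equation}
\sI\Big[\big(\Theta(\xi-t)-\chi(t)\big)\big(H-3h(v_0)\big)\Big].
\label{eq:sharp}
\end{equation}
Our results cover both choices.

We need two facts from the Appendix.  The first concerns large momenta.  The
$f_X$ are real and continuous for $Q\neq0$.  For every $J$, uniformly in
$\theta$,
\begin{equation}
f_X=\sum_{2\le j<J}f_{X,j}(\theta)\,x^{-j}+O(x^{-J}),\qquad
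\langle f_{\rL,j}+2f_{\rT,j}\rangle=0\quad\mbox{for all }j.
\label{eq:large}
\end{equation}
The $f_{X,j}$ are polynomials in $\cos^2\theta$ with rational coefficients.
With $\phi_2=7/60$ and $\phi_3=-31/126$, the first ones are
\begin{align}
f_{\rL,2}&=2\phi_2, & f_{\rT,2}&=2\phi_2\cos2\theta,\nonumber\\
f_{\rL,3}&=\tfrac25\phi_3(2+3\cos2\theta), &
f_{\rT,3}&=\tfrac15\phi_3(1+3\cos2\theta+6\cos4\theta).
\label{eq:f23}
\end{align}

The second fact concerns $q_0=0$, where the vacuum logarithm cancels.  The
function $v_\rT(0,q)$ is analytic in $q^2$ and vanishes at $q=0$, while for
$|q|<1$
\begin{equation}
v_\rL(0,q)=-\frac1{q^2}+1-\sum_{j\ge1}b_j(-q^2)^j,\qquad
b_j=\frac{12\,(1-2^{-2j-1})\,\zeta(2j+1)}{(2j+1)(2j+3)} .
\label{eq:static}
\end{equation}

The screening mass is defined by the pole of the static propagator
\cite{Rebhan}, that is, by $av_\rL=1$ at $q^2=-y$, with $y=(\mD/2\pi T)^2$.
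Explicitly,
\begin{equation}
y=a\,\varphi(y),\qquad \varphi(y)=1+y-\sum_{j\ge1}b_jy^{j+1}.
\label{eq:gap}
\end{equation}
Since $\sum_{j\ge1}12/[(2j+1)(2j+3)]=2$, we have $2<\sum b_j<7\zeta(3)/4$.  The
lower bound shows that $\varphi(y)/y$ decreases from $+\infty$ to a negative
value on $(0,1]$.  So there is exactly one root in $(0,1)$ for every $a>0$.
The upper bound and Rouch\'e's theorem on the unit disc show that $y(a)/a$ is
holomorphic and nonzero for $|a|<[2+7\zeta(3)/4]^{-1}$.  In that disc Lagrange
inversion gives the convergent series
\begin{equation}
y^{3/2}=\sum_{k\ge0}d_k\,a^{k+3/2},\qquad
d_k=\frac{3}{2k+3}\,[y^k]\,\varphi(y)^{k+3/2},
\label{eq:dk}
\end{equation}
where $[y^k]$ extracts a Taylor coefficient.

\section{Computation of the Pressure}
\label{sec:compute}

The calculation rests on the identity
\begin{equation}
-\ln(1-av)=\int_0^\infty\frac{du}{u}\,e^{-u/a}\,(e^{uv}-1),\qquad v<1/a .
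\label{eq:frullani}
\end{equation}
It suggests that the Borel transform of $\cP$ is $\sD[e^{uv}]/u$.  Two things
stand in the way.  The cutoff depends on $a$, and cannot simply be removed
when $u$ is large.  Also $v_\rL$ is unbounded in the static sector, so one
cannot expand in $u$ under the integral.  We deal with these in turn.
Throughout, $U>0$ is a fixed noninteger and $J>2U+4$ is a fixed integer.
Implied constants may depend on $U$, $J$ and $\chi$, but not on $a$.

We begin by separating large momenta from small ones.  Let
$\delta=\frac12\ln(1/t_1)$, and choose $x_1$ so that $|f_X|\le\delta$ for
$x\ge x_1$.  Let $\eta(x)$ be smooth, equal to 0 for $x\le x_1$ and to 1 for
$x\ge2x_1$.  For small $a$ we have $\chi=1$ wherever $\eta\neq1$.  Moreover
$1/a-v_X\ge\delta$ on the whole support of $\chi$, so \Eq{eq:P} is well
defined.

Define polynomials $A_j$ in $u$ and $\cos^2\theta$, and their averages $c_j$,
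by inserting \Eq{eq:large} into
\begin{equation}
\sum_Xn_Xe^{-uf_X}\sim\sum_{j\ge0}A_j(\theta,u)\,x^{-j},\qquad
c_j(u)=\langle A_j(\theta,u)\rangle .
\label{eq:cj}
\end{equation}
Terms linear in $f_X$ average to zero.  Hence $c_0=3$, $c_1=c_2=c_3=0$, and
$c_j=O(u^2)$ for $j\ge4$.  From \Eq{eq:f23},
\begin{align}
c_4&=\tfrac12u^2\langle f_{\rL,2}^2+2f_{\rT,2}^2\rangle
    =4\phi_2^2u^2=\tfrac{49}{900}u^2,\nonumber\\
c_5&=u^2\langle f_{\rL,2}f_{\rL,3}+2f_{\rT,2}f_{\rT,3}\rangle
    =\tfrac45\phi_2\phi_3u^2\big(\tfrac12-\tfrac12\big)=0 .
\label{eq:c45}
\end{align}

For any smooth $h$, Taylor's theorem approximates $H$ at $x\ge x_1$ by
\begin{equation}
H_J=\sum_{j<J}x^{-j}\big(A_j(\theta,\partial_v)h\big)(v_0),\qquad
|H-H_J|\le \frac{C}{x^{J}}\max_{i\le J}\sup_{|v-v_0|\le\delta}|h^{(i)}(v)| .
\label{eq:taylor}
\end{equation}
The function $H_J$ is smooth in $q_0$, including at $q_0=0$.  For smooth $F$
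of compact support the Euler-Maclaurin formula reads
\begin{equation}
\sS[F]-\sI[F]=\sI[\beta\,\partial_0^{2J}F],
\label{eq:EM}
\end{equation}
where $\partial_0=\partial/\partial q_0$ and $\beta(q_0)$ is a bounded function,
a multiple of the periodic Bernoulli function.  Apply this to $F=\eta\chi H_J$.
The $j=0$ part of $\sI[F]$ cancels against the vacuum term, which leaves the
exact decomposition
\begin{align}
\sD[h]={}&\sS[(1-\eta)H]-3\,\sI[(1-\eta)h(v_0)]
 +\sS[\eta\chi(H-H_J)]+\sI[\beta\,\partial_0^{2J}(\eta\chi H_J)]\nonumber\\
 &+\frac{45}{2}\sum_{4\le j<J}\int dx\,x^{1-j}\,\eta\chi\,
   \big(c_j(\partial_v)h\big)(v_0).
\label{eq:split}
\end{align}

We use \Eq{eq:split} first with $h=e^{uv}$ and $u\ge0$.  The last line is then
elementary, because integration by parts gives
\begin{gather}
\int dx\,x^{s-1}\eta\chi=N(s)+\Lambda^{2s}M(s),\nonumber\\
N(s)=-\frac1s\int dx\,\eta'(x)\,x^s,\qquad
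M(s)=-\frac1s\int dt\,\chi'(t)\,t^s .
\end{gather}
The only singularities of $N$ and $M$ are simple poles at $s=0$, with residues
$-1$ and $+1$.  For $s>0$ one has $N(s)=-\int dx\,(1-\eta)x^{s-1}$, and
$M(s)=\int dt\,\chi\,t^{s-1}$ falls exponentially with $s$.  We collect the
cutoff independent pieces into
\begin{align}
Z(u)={}&\sS[(1-\eta)H]+\sS[\eta(H-H_J)]+\sI[\beta\,\partial_0^{2J}(\eta H_J)]
\nonumber\\
&+\frac{45}{2}\kappa^{-u}\sum_{0\le j<J}c_j(u)\,N(u+2-j),
\label{eq:Z}
\end{align}
where the $j=0$ term is the second term of \Eq{eq:split}.  Then
\begin{equation}
\sD[e^{uv}]=Z(u)+\frac{45}{2}\,e^{u/a}\sum_{4\le j<J}
   \Lambda^{4-2j}\,c_j(u)\,M(u+2-j)+E(u).
\label{eq:DZ}
\end{equation}
The error $E$ comes from dropping $\chi$ in the second and third terms of
\Eq{eq:Z}.  Both integrands are $O(x^{{\rm Re}\,u-J})$, locally uniformly in
complex $u$.  So these two terms, and $E$, are holomorphic for
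${\rm Re}\,u<J-2$, and there
\begin{equation}
E(u)=O\big(\Lambda^{2({\rm Re}\,u+2-J)}\big).
\label{eq:E}
\end{equation}
In particular $Z(u)=\lim_{\Lambda\to\infty}\sD[e^{uv}]$ for $0\le u<2$, so $Z$
does not depend on $\eta$ or $J$.  Also $Z(0)=0$, because
$\sD[1]=3(\sS-\sI)[\chi]$ tends to zero by \Eq{eq:EM}.

Next we examine the first term of \Eq{eq:Z}, which contains the infrared
physics.  It involves finitely many frequencies and a bounded range of $q$.
The $v_X$ are bounded there, and give entire functions of $u$, except for the
static longitudinal mode at small $q$, say $q<q_1$.  In that range we change
variable to $w=-v_\rL(0,q)$, which runs from some large $w_1$ to infinity.
This is the equation defining $y(a)$, with $a=-1/w$ and $y=-q^2$.  Therefore
\Eq{eq:dk} gives $q^3=\sum_k(-1)^kd_kw^{-\nu}$, with $\nu=k+3/2$, and
\begin{equation}
\frac{90}{\pi}\int_0^{q_1}q^2dq\,e^{uv_\rL}
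=\frac{30}{\pi}\sum_k(-1)^kd_k\,\nu\int_{w_1}^\infty dw\,w^{-\nu-1}e^{-uw}.
\end{equation}
The last integral is an incomplete gamma function,
\begin{equation}
\int_{w_1}^\infty dw\,w^{-\nu-1}e^{-uw}
=\Gamma(-\nu)\,u^\nu+\sum_{m\ge0}\frac{(-u)^m\,w_1^{m-\nu}}{m!\,(\nu-m)} .
\label{eq:gamma}
\end{equation}
Since $|\nu-m|\ge1/2$ and $w_1$ is large, the double sum over $k$ and $m$
converges absolutely to an entire function of $u$.  In the other term we use
$(-1)^k\nu\,\Gamma(-\nu)=\pi/\Gamma(\nu)$.  We can therefore write
\begin{equation}
\frac{Z(u)}{u}=B(u)+30\sum_{k\ge0}\frac{d_k\,u^{k+1/2}}{\Gamma(k+3/2)} .
\label{eq:B}
\end{equation}

This defines $B$.  It is regular at $u=0$, because $Z(0)=0$.  Since $J$ can be
taken arbitrarily large, $B$ is meromorphic in the whole plane.  Its poles are
those of $N(u+2-j)$.  They are simple, and near $u=k=j-2$,
\begin{equation}
B(u)\simeq\frac{R_k}{k-u},\qquad
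R_k=\frac{45\,c_{k+2}(k)}{2k\,\kappa^{k}},\qquad k=-2,\,2,\,3,\,4,\ldots
\label{eq:Rk}
\end{equation}

We can now return to the pressure.  Split the integral in \Eq{eq:frullani} at
$u=U$, writing $h=h_<+h_>-h_>(0)$ with
\begin{equation}
h_<(v)=\int_0^U\frac{du}{u}e^{-u/a}(e^{uv}-1),\qquad
h_>(v)=\int_U^\infty\frac{du}{u}e^{-u(1/a-v)} .
\end{equation}
The constant contributes $h_>(0)\,\sD[1]=O(\Lambda^{-2U})$.

In $\sD[h_<]$ we may exchange the integrations, since the $u$ integrand has a
fixed sign at each momentum and $|h_<|\le|h|$.  We then insert \Eq{eq:DZ},
noting that $\sD[1]=E(0)$.  By \Eq{eq:E} and Cauchy's estimate on discs of unit
radius, $(E(u)-E(0))/u$ is $O(\Lambda^{2(U+3-J)})$ on $[0,U]$, which is
negligible.  The poles of $Z$ and $M$ cancel in \Eq{eq:DZ}, so we may integrate
each term as a principal value.  The series in \Eq{eq:B} grows at most
exponentially in $u$.  Its integral can thus be extended to infinity at a cost
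$O(e^{-U/a})$, and then equals $30y^{3/2}$ term by term.  The result is
\begin{align}
\sD[h_<]={}&30y^{3/2}+\PV\int_0^Udu\,e^{-u/a}B(u)\nonumber\\
&+\frac{45}{2}\sum_{4\le j<J}\Lambda^{4-2j}\;
  \PV\int_0^U\frac{du}{u}c_j(u)M(u+2-j)+O(\Lambda^{-2U}).
\label{eq:low}
\end{align}

For $\sD[h_>]$ we use \Eq{eq:split} a second time.  When $1/a-v\ge\delta$, the
function $h_>$ and each of its derivatives is $O(e^{-U(1/a-v)})$.  The first
two terms of \Eq{eq:split} are therefore $O(\Lambda^{-2U})$, since $v_X$ and
$v_0$ are bounded above there.  In the third and fourth terms the integrands
are $O(\Lambda^{-2U}x^{U-J})$.  For the third this is \Eq{eq:taylor}.  For the
fourth, each $\partial_0$ gains a factor $1/Q$, uniformly in $\Lambda$.  Both
terms are again $O(\Lambda^{-2U})$.

In the last line of \Eq{eq:split} we have
\begin{equation}
\big(c_j(\partial_v)h_>\big)(v_0)=\int_U^\infty\frac{du}{u}\,c_j(u)\,t^u=O(t^U).
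\label{eq:ch}
\end{equation}
If $j-2>U$, the $x$ integral of this bound converges at infinity, and the term
is $O(\Lambda^{-2U})$.  If $j-2<U$, it converges at zero, so we can replace
$\eta$ by 1 at the same cost.  Hence
\begin{equation}
\sD[h_>]=\frac{45}{2}\sum_{4\le j<U+2}\Lambda^{4-2j}
\int_U^\infty\frac{du}{u}c_j(u)M(u+2-j)+O(\Lambda^{-2U}).
\label{eq:high}
\end{equation}
Adding Eqs.~(\ref{eq:low}) and (\ref{eq:high}) proves \Eq{eq:main}, with
\begin{equation}
r_k=\frac{45}{2}\;\PV\int_0^\infty\frac{du}{u}\,c_{k+2}(u)\,M(u-k).
\label{eq:rk}
\end{equation}

It remains to include the term (\ref{eq:sharp}) for a sharp cutoff.  It is
supported at $x\sim\Lambda^2$, where replacing $H$ by $H_J$ costs
$O(\Lambda^{4-2J})$.  For the full $h$, the integral in \Eq{eq:ch} starts at
$u=0$.  The only effect of this term is therefore to replace $M(s)$ by
$\xi^s/s$ in \Eq{eq:rk}.

\section{Logarithms at NNLO}
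\label{sec:nnlo}

At fixed $\geff$, the $1/\nf$ expansion is the loop expansion of the gauge
field action obtained by integrating out the fermions.  So $P_{\rm NNLO}$ is
$g^2T^4$ times a function of $a$.  In this section we work order by order in
$a$, in $3-2\epsilon$ space dimensions, and make no claim about remainders.

We use dimensional reduction in the form of \cite{BN}.  The pressure is a hard
part plus the pressure of a three dimensional theory of the static fields,
containing all local operators allowed by the symmetries.  The hard part and
the operator coefficients are power series in $g^2$.  At large $\nf$ the three
dimensional action is $S_0+S_1+\ldots$.  Here $S_0$ is the classical action
plus the derivative expansion of the fermion loop; it is gauge invariant, and
finite after coupling renormalization.  The term $S_1$ is smaller by $1/\nf$.

There are three contributions at NNLO.  The hard part contains integer powers
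$a^k$.  One loop graphs with an insertion of $S_1$ have the single scale $\mD$,
and contain powers $a^{k+1/2-\epsilon}$.  Two loop graphs of $S_0$ contain
powers $a^{k-2\epsilon}$.  The total is finite at each order.  The half integer
powers have no partner to cancel against, so their coefficients have no poles
and produce no logarithms.  All logarithms thus come from poles of the two
loop graphs of $S_0$, which cancel against poles of the hard part.

Most of these graphs have no pole.  Those with a four point vertex are
products of one loop integrals, which are finite in three dimensions.  Those
without an $A_0$ line are scaleless.  Vertices odd in $A_0$ vanish by time
reflection.  This leaves the sunset graph with two $A_0$ lines, of momenta $p$
and $p'$, and a magnetic line of momentum $k=p-p'$.

The inverse $A_0$ propagator is $K(p^2)=p^2[1-av_\rL(0,p)]$.  By charge
conjugation the vertex is proportional to $f^{abc}$.  Up to a phase it is
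$g\sqrt T f^{abc}[(p+p')_iV_1+k_iV_2]$, where $V_{1,2}$ are power series in
$p^2$, $p'^2$ and $k^2$.  Gauge invariance of $S_0$ gives
\begin{equation}
(p^2-p'^2)V_1+k^2V_2=K(p^2)-K(p'^2).
\label{eq:ward}
\end{equation}
In Landau gauge $V_2$ drops out.  In ordinary units the graph contributes
\begin{equation}
\frac{\da\ca g^2T^2}{4}\int_{p,p'}
\frac{V_1^2\,\big[\,2p^2+2p'^2-k^2-(p^2-p'^2)^2/k^2\,\big]}
     {K(p^2)\,K(p'^2)\,k^2\,[1-av_\rT(0,k)]}
\end{equation}
to the pressure.

Let $D=p^2+\mD^2$ and $D'=p'^2+\mD^2$, and expand the integrand in monomials
$D^iD'^j(k^2)^l$, with $i,j\ge-1$ and $l\ge-2$.  Finitely many contribute at
each order in $a$.  If $l\ge0$, the integral is a sum of products of one loop
integrals, and is finite.  If $l<0$ and $i\ge0$, the $k$ integral at fixed $p'$
is scaleless; the case $j\ge0$ is the same.  The monomial with $i=j=-1$ and
$l=-2$ does not occur, because $(p^2-p'^2)^2=(D-D')^2$.

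Only $1/(DD'k^2)$ remains, and its coefficient is evaluated at
$p^2=p'^2=-\mD^2$, $k^2=0$.  There \Eq{eq:ward} gives $V_1=K'(-\mD^2)$, which
cancels the residues of the two $A_0$ propagators.  Also $v_\rT(0,0)=0$.  So
the coefficient is exactly $-4\mD^2$; the infinitely many higher derivative
operators act only by moving the pole.  The integral is standard \cite{BN},
\begin{equation}
\int_{p,p'}\frac1{DD'k^2}=\frac1{16\pi^2}
\Big(\frac1{4\epsilon}+\ln\frac{\overline\mu}{2\mD}+\frac12\Big)+O(\epsilon).
\end{equation}
Since $\ln(\mD/T)$ is $\frac12\ln a$ plus a power series in $a$, we conclude that
\begin{equation}
P_{\rm NNLO}=\frac{\da\ca\,g^2(\muDR)\,T^2\mD^2}{32\pi^2}\,\ln a
 +g^2T^4\times\big(\mbox{power series in }a^{1/2}\big),
\label{eq:nnlo}
\end{equation}
to all orders in $a$, with $\mD$ given by \Eq{eq:gap}.

\section{Results and Discussion}
\label{sec:results}

Expanding \Eq{eq:main} at small $a$ gives the complete NLO series,
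\begin{equation}
\cP\sim1+30\sum_{k\ge0}d_k\,a^{k+3/2}+\sum_{n\ge1}p_n\,a^n,\qquad
B(u)=\sum_{n\ge1}\frac{p_n\,u^{n-1}}{(n-1)!}.
\end{equation}
By \Eq{eq:dk}, with $b_1=7\zeta(3)/10$ and $b_2=93\zeta(5)/280$, the odd powers
of $g$ are
\begin{equation}
30a^{3/2}\left[1+\frac32a+\Big(\frac{15}{8}-\frac{21\zeta(3)}{20}\Big)a^2
+\Big(\frac{35}{16}-\frac{147\zeta(3)}{40}-\frac{279\zeta(5)}{560}\Big)a^3
+\ldots\right].
\end{equation}
The first two terms agree with \cite{ZK,Moore}.  The series converges at least
for $\geff<28.8$, which includes every coupling tabulated in \cite{Moore}.  Its
sum contributes $\da T\mD^3/12\pi$ to the pressure.

For the even powers, differentiate \Eq{eq:DZ} at $u=0$ after removing the half
integer powers of $u$.  This gives every coefficient as a single sum-integral,
\begin{equation}
p_n=\frac1n\lim_{\Lambda\to\infty}
\Big\{\sS\big[\chi\,(v_\rL^n+2v_\rT^n)\big]-3\,\sI\big[\chi\,v_0^n\big]\Big\}.
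\label{eq:pn}
\end{equation}
Power divergences of the static integral at $q=0$ are to be dropped, which is
what the sum in \Eq{eq:gamma} does.  As a check, the Appendix evaluates
\Eq{eq:pn} for $n=1$ and recovers the known $p_1=-75/8$.  In our normalization
the published three and four loop results \cite{ZK,GKV} are $p_2=-38.76$ and
$p_3=-34.95$.

The large order behavior follows from Eqs.~(\ref{eq:c45}) and (\ref{eq:Rk}),
which give
\begin{equation}
R_2=\frac{49}{20\kappa^2},\qquad R_{-2}=-\frac{135\kappa^2}{4},\qquad R_3=0 .
\end{equation}
The next singularity is at worst a simple pole at $u=4$, so
\begin{equation}
p_n=\frac{(n-1)!}{2^n}\left[\frac{49}{20\kappa^2}
   -(-1)^n\,\frac{135\kappa^2}{4}+O(2^{-n})\right].
\label{eq:largeorder}
\end{equation}
The series diverges at every nonzero coupling, and the pole at $u=2$ obstructs
ordinary Borel summation.

The two poles have different origins.  The one at $u=2$ is an ultraviolet
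renormalon, and its residue is proportional to the square of the fermion
energy density.  The one at $u=-2$ comes from small momenta in the subtracted
vacuum term; it is the gluon condensate renormalon.  The subtracted vacuum
energy plays a similar role in two dimensional models \cite{DMSS}.  The thermal
term has no infrared renormalon, because the vacuum logarithm cancels in the
static sector, as Anber and Sulejmanpasic found for adjoint matter on a circle
\cite{AS}.

The Landau pole ambiguity is now explicit.  For a sharp cutoff at
$Q^2=\xi\Lambda^2$, \Eq{eq:rk} gives
\begin{equation}
r_2=\frac{49}{40}\;\PV\int_0^\infty du\,\frac{u\,\xi^{u-2}}{u-2}
=\frac{49}{40}\left[\frac{1}{\xi^2\ln(1/\xi)}-2\,{\rm li}(\xi^{-2})\right],
\label{eq:r2}
\end{equation}
with li the logarithmic integral.  The corresponding term in the pressure is
$(16\pi^6/45)\,\da\,r_2\,T^8/\Lambda^4$.  The two cutoffs used in \cite{Moore},
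$\xi=1/4$ and $\xi=1/2$, have $r_2=-6.73$ and $r_2=-0.20$.  The second is thus
very close to the principal value prescription.  Since $c_5=0$ there is no
$T^{10}/\Lambda^6$ term, and the next correction is $O(T^{12}/\Lambda^8)$.

How close does the ordinary series come to the exact answer?  Truncate it at
$N=\lceil2/a\rceil$.  We claim that
\begin{equation}
\cP=1+30\sum_{k<N}d_ka^{k+3/2}+\sum_{n\le N}p_na^n
   +\big[r_2+O(a^{1/2})\big]\Big(\frac{2\pi T}{\Lambda}\Big)^4 .
\label{eq:optimal}
\end{equation}
To see this, take $U=5/2$ in \Eq{eq:main}.  The tail of the convergent odd
series is $O((Ca)^N)$, which is negligible.  Let $B_N$ be the sum of the first
$N$ Taylor terms of $B$.  For $u\ge U$ it is $O((u/2)^N)$, while on $[0,U]$
\begin{equation}
B-B_N=\Big(\frac u2\Big)^N\left[\frac{R_2}{2-u}-\frac{(-1)^NR_{-2}}{2+u}\right]
 +O\big((u/3)^N\big).
\label{eq:BN}
\end{equation}
Now $e^{-u/a}(u/2)^N=e^{-2/a}e^{-s^2/a}(u/2)^{N-2/a}$, where
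$s^2=u-2-2\ln(u/2)$ and $s$ is a smooth coordinate vanishing at $u=2$.  So the
integral of $e^{-u/a}B_N$ over $u>U$, and the contribution of the last term in
\Eq{eq:BN}, are exponentially smaller than $e^{-2/a}$.  Near $u=2$ the rest is
$e^{-2/a}\int ds\,e^{-s^2/a}\,[-R_2/s+O(1)]$.  The principal value removes the
first term, and the second is $O(a^{1/2}e^{-2/a})$.  This proves
\Eq{eq:optimal}.  The error made by truncating is thus smaller than the
ambiguity of the theory itself, by a factor of order $g_{\rm eff}$.

These NLO results extend to a chemical potential $\mu$, at fixed
$\hat\mu=\mu/2\pi T$.  The derivation used only
Eqs.~(\ref{eq:large}) and (\ref{eq:f23}), and the analyticity of $v_\rT(0,q)$
and $q^2v_\rL(0,q)$, with the latter negative at $q=0$.  The Appendix shows that
these properties persist, with new values of the $\phi_j$.  So \Eq{eq:main}
holds with the screening mass at finite $\mu$.  The residue $R_{-2}$ is
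unchanged, $R_3$ and $r_3$ still vanish, and $R_2$ and $r_2$ are multiplied by
$(1+\frac{120}{7}\hat\mu^2+\frac{240}{7}\hat\mu^4)^2$.

We turn to NNLO, at $\mu=0$.  Divided by $\da\pi^2T^4/45$, the logarithmic term
in \Eq{eq:nnlo} is
\begin{align}
\frac{135\,\ca}{2\,\tf\nf}\,a\,y\ln a
=\frac{135\,\ca}{2\,\tf\nf}\,a^2\ln a\,\bigg[&1+a
+\Big(1-\frac{7\zeta(3)}{10}\Big)a^2\nonumber\\
&+\Big(1-\frac{21\zeta(3)}{10}-\frac{93\zeta(5)}{280}\Big)a^3+\ldots\bigg].
\end{align}
This fixes the leading power of $\nf$ in the $g^{2n}\ln g$ term of the full QCD
pressure, for every $n\ge2$.  To compare with \cite{KLRS}, take SU(3) and put
$\hat a=\nf\alpha_s(2\pi T)/6\pi$, so that
$a=\hat a-2(\gamma_E+\ln2)\hat a^2+\ldots$.  The coefficient of $\ln\alpha_s$
becomes
\begin{equation}
\frac{45}{4}\nf\Big(\frac{\alpha_s}{\pi}\Big)^2
+\frac{15}{8}(1-4\gamma_E-4\ln2)\,\nf^2\Big(\frac{\alpha_s}{\pi}\Big)^3+\ldots
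\end{equation}
The second coefficient equals $-7.653$.  Both agree with Eqs.~(6.9) and (6.11)
of \cite{KLRS}.

Our results have limits.  The error estimates are asymptotic as $a\to0$, and we
have not bounded their constants, so they do not replace the tables of
\cite{Moore,IR} at strong coupling.  The three known $p_n$ are negative, so
\Eq{eq:largeorder} has not set in by four loops; we have not evaluated
\Eq{eq:pn} for $n\ge4$.  We have treated cutoffs only, and an ultraviolet
completion which adds higher dimension operators would add their thermal
expectation values as well.

Within these limits, the perturbative series at large $\nf$ contains everything
about the NLO pressure that does not depend on the cutoff.  Its divergence has
nothing to do with Debye screening, whose contribution converges and can be
summed in closed form.  Resummation schemes can now be tested against analytic
results at every odd order in $g$, and, through \Eq{eq:nnlo}, against an all
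order result that depends on the gluon self-coupling.

\appendix
\section{Self-energies}

Let $n(k)=1/(e^{2\pi k}+1)$ and $s_\pm=q_0\pm iq$.  The $f_X$ are even in $q_0$,
so we take $q_0>0$ and reach $q_0=0$ as a limit.  Weldon's results
\cite{Weldon}, in the Euclidean form given in \cite{Moore}, read
\begin{align}
f_\rL+2f_\rT&=\frac{12}{Q^2}\int_0^\infty\! dk\,n(k)
   \Big[4k+\frac{Q^2}{2q}\,\ell\Big],\qquad
   \ell=\ln\frac{q_0^2+(2k-q)^2}{q_0^2+(2k+q)^2},\nonumber\\
f_\rL&=\frac{12}{q^2}\int_0^\infty\! dk\,n(k)
   \Big[2k+\frac{Q^2-4k^2}{4q}\,\ell
   +\frac{iq_0k}{q}\ln\frac{1+4k^2/s_-^2}{1+4k^2/s_+^2}\Big].
\end{align}
With $s=q_0+iqz$, these are equivalent to
\begin{gather}
f_\rL+2f_\rT=3\int_{-1}^1dz\,\Phi(s),\qquad
f_\rL=\frac32\int_{-1}^1dz\,(1-z^2)\,\Phi(s),
\label{eq:rep}\\
\Phi(s)=8\int_0^\infty\! dk\,k\,n(k)\Big[\frac1{s^2}-\frac1{s^2+4k^2}\Big]
=\frac1{6s^2}+\ln\frac s2-\psi\Big(\frac{1+s}{2}\Big).
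\label{eq:Phi}
\end{gather}
To verify this, do the $z$ integrals at fixed $k$, using
$q^2(1-z^2)=s^2-2q_0s+Q^2$, $\int dz/s^2=2/Q^2$, and
$\int dz/(s^2+4k^2)=-\ell/4kq$.  The last form in \Eq{eq:Phi} is a Binet type
integral for the digamma function.  Equation (\ref{eq:rep}) is the momentum
space version of the coordinate space formulas of \cite{AZ,GKV}.

Stirling's expansion gives, uniformly in $|\arg s|\le\pi/2$,
\begin{equation}
\Phi(s)\sim\sum_{j\ge2}\phi_j\,s^{-2j},\qquad
\phi_j=(2-4^j)\frac{{\rm B}_{2j}}{2j},
\end{equation}
with ${\rm B}_{2j}$ the Bernoulli numbers.  For $\theta\le\pi/4$ the path in
\Eq{eq:rep} has $|s|\ge Q/\sqrt2$.  For $\pi/4\le\theta\le\pi/2$ we deform it to
the arc $|s|=Q$ in the right half plane, on which $z$ stays bounded.  In either
case we may integrate the expansion term by term, with a remainder uniform in
$\theta$.  With $\sigma_m=\sin m\theta/(m\sin\theta)$, the result is
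\begin{equation}
f_{\rL,j}+2f_{\rT,j}=6\phi_j\,\sigma_{2j-1},\qquad
f_{\rL,j}=\frac{3\phi_j}{2(j-1)}\,
   \frac{\sigma_{2j-3}-\sigma_{2j-1}}{\sin^2\theta}.
\end{equation}
Now $(2j-1)\sigma_{2j-1}=1+2\sum_{m=1}^{j-1}\cos2m\theta$, which averages to
zero for $j\ge2$.  Each $\sigma_{2j-1}$ is a polynomial in $\sin^2\theta$ with
constant term 1, so $f_{\rL,j}$ is a polynomial too.  This proves
Eqs.~(\ref{eq:large}) and (\ref{eq:f23}).

As $q_0\to0$, the term $1/6s^2$ contributes $1/q^2$ to $f_\rL$ and nothing to
$f_\rT$.  The term $\ln(s/2)$ contributes $\ln(q^2/4)-8/3$ and
$\ln(q^2/4)-5/3$ respectively.  Using $\psi(\frac12)=-\gamma_E-2\ln2$, we get
\begin{equation}
v_\rL(0,q)=-\frac1{q^2}+1+\frac32\int_{-1}^1\! dz\,(1-z^2)\,\Delta,\qquad
v_\rT(0,q)=\frac34\int_{-1}^1\! dz\,(1+z^2)\,\Delta,
\end{equation}
where $\Delta=\psi(\frac{1+iqz}{2})-\psi(\frac12)$.  The part of $\Delta$ even
in $z$ is $-2\sum_{j\ge1}(1-2^{-2j-1})\zeta(2j+1)(-q^2z^2)^j$, which gives
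\Eq{eq:static}.  For an earlier study of static screening by the fermion loop,
see \cite{BIP}.

At finite $\mu$, $n(k)$ becomes the average of the particle and antiparticle
distributions \cite{IR}, and
\begin{equation}
\Phi(s)=\frac{1+12\hat\mu^2}{6s^2}+\ln\frac s2
 -\frac12\sum_\pm\psi\Big(\frac{1+s}{2}\pm i\hat\mu\Big).
\end{equation}
The poles of the digamma functions remain at ${\rm Re}\,s\le-1$, and the
expansion still contains only the powers $s^{-2j}$ with $j\ge2$.  The arguments
above go through, with $q^2v_\rL(0,q)\to-(1+12\hat\mu^2)$ as $q\to0$ and
$\phi_2=(7+120\hat\mu^2+240\hat\mu^4)/60$.

Finally we evaluate \Eq{eq:pn} for $n=1$.  The term $3(\sS-\sI)[\chi v_0]$ tends
to $-3/2$, by the Stefan-Boltzmann law.  Let $F=f_\rL+2f_\rT$, and let $\Psi$ be
the primitive of $\Phi$ which vanishes at infinity.  At each frequency,
\begin{equation}
\int_0^\infty q^2F\,dq=-3i\int_{-\infty}^\infty q\,\Psi(q_0+iq)\,dq=0,
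\end{equation}
by closing the contour in the right half $s$ plane.  Hence
$-\sS[\chi F]=\sS[(1-\chi)F]$, with the $q$ integral done first.  Only the
leading term $q^2F\simeq2\phi_2\,\partial_q(q^3/x^2)$ survives as
$\Lambda\to\infty$.  After an integration by parts it gives
$-90\phi_2\langle\sin^2\theta\rangle$.  Therefore
\begin{equation}
p_1=-\frac32-\frac{135}{2}\phi_2=-\frac{75}{8}-135\hat\mu^2-270\hat\mu^4,
\end{equation}
in agreement with the two loop pressure quoted in \cite{Moore,IR}.

\end{document}
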